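\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\epsilon}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\mR}{\mathbb{R}}
\newcommand{\mS}{\mathbb{S}}
\newcommand{\mH}{\mathbb{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Gr}{\mathrm{Gr}}
\allowdisplaybreaks

\begin{document}

\title[Large deviations by feedback tracking]{Large Deviations for Multivalued Stochastic Differential Equations by Feedback Tracking}
\author{Claude}
\date{Autonomous unpublished manuscript}

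\begin{abstract}
We give a short proof of the large deviation principle of Ren, Xu and Zhang for the flow of a multivalued stochastic differential equation with monotone drift. For the upper bound, we steer the controlled equation along the random path by a feedback. One application of It\^o's formula then bounds the tracking error and the cost of the control together.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the multivalued stochastic differential equation with small noise
\begin{equation}\label{sde}
\left\{
\begin{array}{l}
\dif X^\eps(t)\in b(X^\eps(t))\dif t+\sqrt{\eps}\,\sigma(X^\eps(t))\dif W(t)-A(X^\eps(t))\dif t,\\
X^\eps(0)=x\in D:=\overline{D(A)},\qquad \eps\in(0,1).
\end{array}
\right.
\end{equation}
Here $A$ is a maximal monotone operator on $\mR^m$, and $W=(W^k)_{k\geq1}$ consists of independent Brownian motions on a filtered space $(\Omega,\cF,P;(\cF_t))$. The drift $b$ takes values in $\mR^m$, and $\sigma$ in the Hilbert--Schmidt operators from $l^2$ to $\mR^m$. Well-posedness is due to C\'epa \cite{Ce1,Ce2} for Lipschitz coefficients and to Zhang \cite{Zh} for monotone drifts. In a solution, the term $A(X^\eps)\dif t$ is the differential of a continuous process $K$ of finite variation, for which no modulus of continuity is given.

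Large deviations for reflected diffusions go back to Anderson and Orey \cite{AO}. For Eq.~\eqref{sde}, Ren, Xu and Zhang \cite{RXZ} proved the large deviation principle for the whole flow $(t,x)\mapsto X^\eps(t,x)$. They use the weak convergence method, which rests on the variational representation of Budhiraja and Dupuis \cite{BD}. They verify its hypotheses with C\'epa's bound on the total variation of $K$, an integration by parts against $K$, moment estimates for controlled stochastic equations, and Skorohod's representation theorem. Ren, Wu and Zhang \cite{RWZ} extended the result to coefficients depending on $\eps$. The criterion of Matoussi, Sabbagh and Zhang \cite{MSZ} shortens the verification, and Liu and Zhu \cite{LZ} use conditions of that form for multivalued McKean--Vlasov equations with a fixed initial point. This route still depends on \cite{BD}, and \cite{LZ} also uses the variation bound.

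We prove the theorem of \cite{RXZ} directly, with none of these tools and with no discretization of time. The idea is already visible for $X=\sqrt\eps\,W$ in dimension one. Let $Y$ follow $X$ according to $\dot Y=u:=\lambda(X-Y)$, $Y(0)=0$. It\^o's formula gives
$$
\frac\lambda2|X(t)-Y(t)|^2+\frac12\int_0^t u^2\dif s=\eps\log\cE(t)+\frac{\lambda\eps t}{2},
$$
where $\cE$ is the stochastic exponential of $\eps^{-1/2}\int u\,\dif W$. By Doob's inequality, $\eps\log\cE$ stays below $r$ outside an event of probability at most $e^{-r/\eps}$. Off that event, $X$ is within about $\sqrt{2r/\lambda}$ of a path whose action is at most about $r$. As $\lambda$ is arbitrary, this is the Freidlin--Wentzell form of the upper bound. The computation survives for Eq.~\eqref{sde}, because $A$ only adds a term of favourable sign.

The feedback, and the functional that adds the control energy to the tracking error, come from control theory. They are the extremal shift of Krasovskii and Subbotin \cite{KS}, in the regularized form by which Osipov and Kryazhimskii reconstruct unknown inputs \cite{OK,OKM}. Exponential martingales are a classical route to upper bounds, usually with an integrand built from a deterministic test function (see e.g.\ \cite{CL}). We do not know of an earlier proof that combines the two as above. The other steps adapt standard arguments: comparison with constant paths for the deterministic equation (cf.\ \cite{Br}), a Cameron--Martin shift for the lower bound (cf.\ \cite{FW}), and Kolmogorov's chaining in the initial point.

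Section 2 contains the definitions and two elementary inequalities. The theorem is stated and proved in Section 3. The time $T>0$ is fixed, and constants denoted by $C$ may change from line to line but never depend on $\eps$.

\section{Preliminaries}

We write $|\cdot|$ and $\la\cdot,\cdot\ra$ for the norm and scalar product of both $\mR^m$ and $l^2$, and $\|\cdot\|$ for the Hilbert--Schmidt norm. For a set-valued map $A$ on $\mR^m$, put $D(A):=\{x:A(x)\neq\emptyset\}$ and $\Gr(A):=\{(x,y):y\in A(x)\}$.

\begin{definition}
The map $A$ is \emph{monotone} if $\la x-x',y-y'\ra\geq0$ whenever $(x,y)$ and $(x',y')$ lie in $\Gr(A)$. It is \emph{maximal monotone} if, in addition, no monotone map has a strictly larger graph.
\end{definition}

For maximal monotone $A$ we use the following facts \cite[Chapter II]{Br}. The set $D=\overline{D(A)}$ is convex. The resolvents $J_n:=(\mathrm{Id}+A/n)^{-1}$ are $1$-Lipschitz maps defined on all of $\mR^m$, and $J_nz\to z$ for every $z\in D$.

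\begin{example}
Let $\cO$ be a closed convex set with interior points. Let $A(x)$ be its outward normal cone at $x\in\cO$, and $A(x)=\emptyset$ for $x\notin\cO$. Then $A$ is maximal monotone, and \eqref{sde} describes a diffusion reflected in $\cO$.
\end{example}

\begin{definition}\label{defsol}
A pair $(X,K)$ of continuous adapted processes is \emph{admissible} if $X$ takes values in $D$, $K$ has finite variation with $K(0)=0$, and
\begin{equation}\label{adm}
\la X(t)-\alpha(t),\dif K(t)-\beta(t)\dif t\ra\geq0\quad\text{a.s.}
\end{equation}
for every continuous adapted process $(\alpha,\beta)$ with values in $\Gr(A)$. A \emph{solution} of Eq.~\eqref{sde} is an admissible pair such that $X(0)=x$ and
$$
\dif X=b(X)\dif t+\sqrt\eps\,\sigma(X)\dif W-\dif K.
$$
Deterministic inclusions are understood in the same way.
\end{definition}

For $f:[0,T]\times D\to\mR^m$ and $B\subset D$, set
$$
\|f\|_B:=\sup_{t\in[0,T],\,x\in B}|f(t,x)|.
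$$
The space $\mS:=C([0,T]\times D;D)$ carries the topology of convergence in $\|\cdot\|_B$ for all compact $B\subset D$. This is the Polish topology used in \cite{RXZ}.

\begin{definition}
A \emph{rate function} is a map $I:\mS\to[0,\infty]$ whose level sets $\{I\leq r\}$, $r<\infty$, are compact. A family $(X^\eps)$ satisfies the \emph{large deviation principle} with rate function $I$ if, for all closed $F\subset\mS$ and open $G\subset\mS$,
$$
\limsup_{\eps\to0}\eps\log P(X^\eps\in F)\leq-\inf_FI,\qquad
\liminf_{\eps\to0}\eps\log P(X^\eps\in G)\geq-\inf_GI.
$$
\end{definition}

The next lemma records the forms of Gronwall's and Doob's inequalities that we need. Inequalities between differentials are meant as inequalities between increments.

\begin{lemma}\label{basic}
Let $\kappa,\gamma\geq0$ be deterministic integrable functions on $[0,T]$.
\begin{enumerate}[(a)]
\item If $\phi\geq0$ is continuous and $\frac12\dif\phi^2\leq(\kappa\phi^2+\gamma\phi)\dif t$, then for $s\leq t$
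$$
\phi(t)\leq e^{\int_0^T\kappa}\Big(\phi(s)+\int_s^t\gamma\Big).
$$
\item Let $\xi\geq0$ be a continuous semimartingale with $\xi(0)$ deterministic. If $\dif\xi\leq\kappa\xi\,\dif t+\dif M$ for a continuous local martingale $M$, then for $a>0$
$$
P\Big(\sup_{t\leq T}\xi(t)\geq a\Big)\leq e^{\int_0^T\kappa}\,\xi(0)/a.
$$
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $\eta>0$, the function $\psi=(\phi^2+\eta)^{1/2}$ satisfies $\dif\psi\leq(\kappa\psi+\gamma)\dif t$. Apply Gronwall's inequality and let $\eta\to0$.

(b) With $\rho(t)=e^{-\int_0^t\kappa}$ we have $0\leq\rho\xi\leq\xi(0)+\int_0^\cdot\rho\,\dif M$. The right side is a nonnegative local martingale, hence a supermartingale, and Doob's maximal inequality applies to it.
\end{proof}

\section{Main Result and Proof}

The hypotheses are those of \cite{RXZ}.
\begin{itemize}
\item[\bf(H1)] $A$ is maximal monotone and $D(A)$ has an interior point.
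\item[\bf(H2)] $b$ is continuous with at most polynomial growth, and there is $L>0$ such that for all $x,y\in\mR^m$
$$
\|\sigma(x)-\sigma(y)\|\leq L|x-y|,\qquad \la x-y,b(x)-b(y)\ra\leq L|x-y|^2.
$$
\end{itemize}
Under these hypotheses, Eq.~\eqref{sde} has a unique solution $X^\eps(\cdot,x)$ for each $x\in D$. Likewise, for each $u\in\mH:=L^2(0,T;l^2)$ and $x\in D$, the controlled equation
\begin{equation}\label{ode}
\dif Y\in b(Y)\dif t+\sigma(Y)u\,\dif t-A(Y)\dif t,\qquad Y(0)=x,
\end{equation}
has a unique solution $Y^u(\cdot,x)$. These two facts are presupposed by the statement of the theorem; see \cite{Zh}, and \cite[Chapter 4]{PR} for drifts depending on time. In the notation of \cite{RXZ}, $Y^u=X^h$ with $\dot h=u$. We take the version of $X^\eps$ that is continuous in $(t,x)$, whose existence is recalled after \eqref{two}.

\begin{theorem}[Ren, Xu and Zhang]\label{main}
Under {\bf(H1)} and {\bf(H2)}, the family $(X^\eps)$ satisfies the large deviation principle in $\mS$ with rate function
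$$
I(f):=\inf\Big\{\tfrac12\|u\|_\mH^2:\ u\in\mH,\ Y^u=f\Big\},\qquad\inf\emptyset:=\infty.
$$
\end{theorem}

\begin{remark}
The interior point in {\bf(H1)} and the growth bound in {\bf(H2)} serve only to guarantee that the solutions exist. They play no part below.
\end{remark}

For $r>0$, put
$$
\mH_r:=\{u\in\mH:\tfrac12\|u\|_\mH^2\leq r\},\qquad \Gamma_r:=\{Y^u:u\in\mH_r\}.
$$
Lemma \ref{compact} shows that $\Gamma_r$ is compact. Lemmas \ref{upper} and \ref{lower} give the two bounds for finitely many initial points, and Lemma \ref{net} reduces the theorem to that case.

Apart from \eqref{adm}, we use only one property of $K$. It is due to C\'epa \cite{Ce2}, and we include the usual short argument.

\begin{proposition}\label{mono}
Any two admissible pairs satisfy $\la X-\tilde X,\dif K-\dif\tilde K\ra\geq0$ a.s.
\end{proposition}

\begin{proof}
Let $Z=(X+\tilde X)/2$, $\alpha=J_nZ$ and $\beta=n(Z-\alpha)\in A(\alpha)$. Adding \eqref{adm} for the two pairs gives
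$$
\la X-\alpha,\dif K\ra+\la\tilde X-\alpha,\dif\tilde K\ra\geq2n|Z-\alpha|^2\dif t\geq0.
$$
Since $Z$ takes values in $D$, we have $\alpha\to Z$ uniformly on $[0,T]$ as $n\to\infty$.
\end{proof}

\begin{lemma}\label{compact}
Let $r>0$ and let $B\subset D$ be compact. There is $C=C(r,B)$ such that for all $u,w\in\mH_r$, $x,x'\in B$ and $t\leq T$,
\begin{equation}\label{lip}
|Y^u(t,x)|\leq C,\qquad |Y^u(t,x)-Y^w(t,x')|\leq C\Big(|x-x'|+\int_0^t|u-w|\,\dif s\Big).
\end{equation}
Moreover, $\Gamma_r$ is a compact subset of $\mS$.
\end{lemma}

\begin{proof}
Write $y=Y^u(\cdot,x)$ and $z=Y^w(\cdot,x')$. For a constant pair $(a,a')\in\Gr(A)$, \eqref{adm} and {\bf(H2)} give
$$
\tfrac12\dif|y-a|^2\leq L(1+|u|)|y-a|^2\dif t+\big(|b(a)-a'|+\|\sigma(a)\||u|\big)|y-a|\,\dif t.
$$
By Lemma \ref{basic}(a) and the Cauchy--Schwarz inequality,
\begin{equation}\label{const}
|y(t)-a|\leq C_r|y(s)-a|+C_{r,a}\sqrt{t-s},\qquad s\leq t,\quad a\in D(A),
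\end{equation}
where $C_r$ does not depend on $a$. Taking $s=0$ proves the first bound in \eqref{lip}. Next, Proposition \ref{mono} shows that $v=y-z$ satisfies
\begin{equation}\label{diff}
\tfrac12\dif|v|^2\leq L(1+|u|)|v|^2\dif t+\la\sigma(z)^*v,u-w\ra\dif t.
\end{equation}
As $\|\sigma(z)\|\leq C$, the second bound follows from Lemma \ref{basic}(a).

Given $\eta>0$, cover the compact set $\{p\in D:|p|\leq C\}$ by finitely many balls of radius $\eta$ with centres in $D(A)$. Applying \eqref{const} with the centre nearest to $y(s)$, we get
$$
|y(t)-y(s)|\leq(C_r+1)\eta+C_{r,B,\eta}\sqrt{t-s}.
$$
Together with \eqref{lip}, this shows that $\Gamma_r$ is bounded and equicontinuous on $[0,T]\times B$. By the Arzel\`a--Ascoli theorem it is relatively compact in $\mS$.

To see that it is closed, let $Y^{u_n}\to f$ with $u_n\in\mH_r$. We may assume that $u_n$ converges weakly to some $w\in\mH_r$. Fix $x\in D$ and put $z=Y^w(\cdot,x)$. Then $v_n:=Y^{u_n}(\cdot,x)-z$ converges uniformly to $v:=f(\cdot,x)-z$, and \eqref{diff} gives
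$$
|v_n(t)|^2\leq C\Big(\int_0^t|v_n|^4\dif s\Big)^{1/2}+2\int_0^t\la\sigma(z)^*v_n,u_n-w\ra\dif s.
$$
The last integral pairs a strongly convergent sequence with a weakly null one, so it tends to zero. Hence $|v(t)|^4\leq C\int_0^t|v|^4\dif s$, which forces $v=0$. Thus $f=Y^w\in\Gamma_r$.
\end{proof}

The main step is the following tracking estimate.

\begin{lemma}\label{upper}
For every finite set $E\subset D$, $r>0$ and $\delta\in(0,1]$,
$$
\limsup_{\eps\to0}\eps\log P\Big(\inf_{g\in\Gamma_r}\|X^\eps-g\|_E>\delta\Big)\leq-r.
$$
\end{lemma}

\begin{proof}
Let $E=\{x_1,\dots,x_k\}$ and $X_i=X^\eps(\cdot,x_i)$. Fix $\theta\in(0,1)$ and set
$$
c:=2L+\frac{2L^2r}{1-\theta},\qquad \lambda(t):=\frac{2r}{\delta^2}\,e^{c(T-t)}.
$$

\emph{The feedback.} Let $\pi$ be the projection of $\mR^m$ onto its closed unit ball. We choose the control $u$ so that
\begin{equation}\label{feedback}
u(t)=\lambda(t)\sum_{i=1}^k\sigma(X_i(t))^*\,\pi\big(X_i(t)-Y^u(t,x_i)\big).
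\end{equation}
Such a control exists by Picard iteration. Indeed, for fixed $\omega$ the right side, denoted $\Psi u(t)$, is continuous in $t$ and has a bound independent of $u$. For controls obeying this bound, \eqref{lip} gives $|\Psi u(t)-\Psi w(t)|\leq C(\omega,\eps)\int_0^t|u-w|\dif s$, with a finite random constant. So the iterates $\Psi^n0$ converge uniformly to a solution $u$. By \eqref{lip}, $Y^u(t,x_i)$ is a continuous function of $u|_{[0,t]}$. Hence the iterates, their limit $u$, and $Y_i:=Y^u(\cdot,x_i)$ are adapted.

\emph{The estimate.} Put $v_i=X_i-Y_i$ and
$$
V:=\frac\lambda2\sum_{i=1}^k|v_i|^2,\qquad \Phi(t):=V(t)+\frac\theta2\int_0^t|u|^2\dif s.
$$
Let $\tau$ be the first time in $[0,T]$ at which $\Phi$ reaches $\theta r$, with $\tau=\infty$ if there is none. For $t\leq\tau\wedge T$ we have
\begin{equation}\label{stopped}
V(t)\leq r,\qquad |v_i(t)|\leq\delta,\qquad \frac12\int_0^t|u|^2\dif s\leq r.
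\end{equation}
In particular, on $\{\tau=\infty\}$ we have $Y^u\in\Gamma_r$ and $\|X^\eps-Y^u\|_E\leq\delta$. It remains to bound $P(\tau\leq T)$.

We work on $[0,\tau\wedge T]$. There $\pi(v_i)=v_i$, so $u=\lambda\sum_i\sigma(X_i)^*v_i$. Also $\|\sigma(X_i)\|\leq C$ with $C$ deterministic, by \eqref{stopped} and \eqref{lip} applied to the control $u1_{[0,\tau]}$. It\^o's formula, Proposition \ref{mono} and {\bf(H2)} give
\begin{align*}
\tfrac12\dif|v_i|^2
&\leq L|v_i|^2\dif t-\la\sigma(Y_i)^*v_i,u\ra\dif t+\sqrt\eps\,\la\sigma(X_i)^*v_i,\dif W\ra+C\eps\,\dif t\\
&\leq L(1+|u|)|v_i|^2\dif t+\la\sigma(X_i)^*v_i,\sqrt\eps\,\dif W-u\,\dif t\ra+C\eps\,\dif t.
\end{align*}
Multiply by $\lambda$, sum over $i$, and use $\lambda'=-c\lambda$ to obtain
$$
\dif V\leq(2L-c+2L|u|)V\dif t+\sqrt\eps\,\la u,\dif W\ra-|u|^2\dif t+C\eps\,\dif t.
$$
Since $V\leq r$, Young's inequality and the choice of $c$ yield
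$$
2L|u|V\leq\frac{1-\theta}2|u|^2+\frac{2L^2}{1-\theta}V^2\leq\frac{1-\theta}2|u|^2+(c-2L)V.
$$
Therefore $\dif\Phi\leq\sqrt\eps\,\la u,\dif W\ra-\frac12|u|^2\dif t+C\eps\,\dif t$. As $\Phi(0)=0$, this gives
$$
\Phi(t)\leq\eps\log\cE(t)+C\eps,\qquad
\cE(t):=\exp\Big(\frac1{\sqrt\eps}\int_0^t\la u,\dif W\ra-\frac1{2\eps}\int_0^t|u|^2\dif s\Big).
$$
The process $\cE$ is a positive local martingale starting at $1$. By Lemma \ref{basic}(b),
$$
P(\tau\leq T)\leq P\Big(\sup_{t\leq T}\cE(t)\geq e^{\theta r/\eps-C}\Big)\leq e^{C-\theta r/\eps}.
$$
Let $\eps\to0$ and then $\theta\to1$.
\end{proof}

\begin{lemma}\label{lower}
For every finite set $E\subset D$, $u\in\mH$ and $\delta>0$,
$$
\liminf_{\eps\to0}\eps\log P\big(\|X^\eps-Y^u\|_E\leq\delta\big)\geq-\tfrac12\|u\|_\mH^2.
$$
\end{lemma}

\begin{proof}
By Girsanov's theorem, $\tilde W:=W-\eps^{-1/2}\int_0^\cdot u\,\dif s$ is a sequence of independent Brownian motions under the equivalent probability $Q$ for which
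$$
\frac{\dif P}{\dif Q}=\exp\Big(-\frac{\zeta}{\sqrt\eps}-\frac{\|u\|_\mH^2}{2\eps}\Big),\qquad \zeta:=\int_0^T\la u,\dif\tilde W\ra.
$$
Fix $x\in E$ and let $X=X^\eps(\cdot,x)$ and $v=X-Y^u(\cdot,x)$. By It\^o's formula and Proposition \ref{mono},
$$
\dif|v|^2\leq2L(1+|u|)|v|^2\dif t+\eps\|\sigma(X)\|^2\dif t+2\sqrt\eps\,\la\sigma(X)^*v,\dif\tilde W\ra.
$$
Since $Y^u(\cdot,x)$ is bounded, $\eps\|\sigma(X)\|^2\leq C(\eps+|v|^2)$. So Lemma \ref{basic}(b) applies under $Q$ to $\xi=\eps+|v|^2$ with $\kappa=C(1+|u|)$. Summing over $x\in E$, we get
$$
Q\big(\|X^\eps-Y^u\|_E>\delta\big)\leq C\eps/\delta^2.
$$
Chebyshev's inequality gives $Q(\zeta>2\|u\|_\mH)\leq1/4$. Hence, for small $\eps$, both events fail with $Q$-probability at least $1/2$, and
$$
P\big(\|X^\eps-Y^u\|_E\leq\delta\big)\geq\frac12\exp\Big(-\frac{2\|u\|_\mH}{\sqrt\eps}-\frac{\|u\|_\mH^2}{2\eps}\Big).
$$
The claim follows.
\end{proof}

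To pass from finite sets to compact sets, let $Z=X^\eps(\cdot,x)-X^\eps(\cdot,y)$ and $p\geq2$. The Hessian of $|z|^p$ is at most $p(p-1)|z|^{p-2}\,\mathrm{Id}$. So It\^o's formula, Proposition \ref{mono} and {\bf(H2)} give
$$
\dif|Z|^p\leq p(L+p\eps L^2)|Z|^p\dif t+\dif M
$$
with $M$ a continuous local martingale. By Lemma \ref{basic}(b),
\begin{equation}\label{two}
P\Big(\sup_{t\leq T}|X^\eps(t,x)-X^\eps(t,y)|\geq a\Big)\leq\Big(e^{(L+p\eps L^2)T}\,\frac{|x-y|}{a}\Big)^p,\qquad a>0.
\end{equation}
For fixed $\eps$ and large $p$, this is Kolmogorov's condition for $X^\eps$ to have a jointly continuous version. (Extend the field to $x\in\mR^m$ by projecting $x$ onto $D$.) We now use \eqref{two} with $p=2/\eps$.

\begin{lemma}\label{net}
Let $B\subset D$ be compact and nonempty, and let $r,\delta>0$. There are a finite set $E\subset B$ and events $N_\eps$ such that $\limsup_{\eps\to0}\eps\log P(N_\eps)\leq-r$ and, outside $N_\eps$,
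$$
\|X^\eps-g\|_B\leq\|X^\eps-g\|_E+\delta\qquad\text{for all }g\in\Gamma_r.
$$
\end{lemma}

\begin{proof}
For each $n\geq1$, choose a $2^{-n}$-net $E_n\subset B$ of $B$ with at most $C2^{mn}$ points. Fix $k\geq1$. Let $N_\eps$ be the event that
$$
\sup_{t\leq T}|X^\eps(t,x)-X^\eps(t,y)|\geq2^{-n/2}
$$
for some $n\geq k$ and some $(x,y)\in E_n\times E_{n+1}$ with $|x-y|\leq2^{1-n}$. Put $C_0=4e^{2(L+2L^2)T}$. When $1/\eps\geq2m+1$, \eqref{two} with $p=2/\eps$ gives
$$
P(N_\eps)\leq C\sum_{n\geq k}4^{mn}(C_02^{-n})^{1/\eps}\leq2C\,4^{mk}(C_02^{-k})^{1/\eps}.
$$
So $\limsup_{\eps\to0}\eps\log P(N_\eps)\leq\log(C_02^{-k})$, which is at most $-r$ for large $k$.

Given $x\in B$, pick $x_n\in E_n$ with $|x-x_n|\leq2^{-n}$. Outside $N_\eps$, continuity in the initial point and \eqref{lip} give, for all $t\leq T$ and $g\in\Gamma_r$,
$$
|X^\eps(t,x)-X^\eps(t,x_k)|+|g(t,x)-g(t,x_k)|\leq\sum_{n\geq k}2^{-n/2}+C2^{-k}.
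$$
For large $k$ the right side is at most $\delta$, and we take $E=E_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The level set $\{I\leq r\}=\bigcap_{r'>r}\Gamma_{r'}$ is compact by Lemma \ref{compact}, so $I$ is a rate function.

Let $F$ be closed. We may suppose $\inf_FI>0$, and we take $0<r<\inf_FI$. The compact set $\Gamma_r$ does not meet $F$. Hence there are a compact $B\subset D$ and $\delta\in(0,1]$ such that $\|f-g\|_B\geq3\delta$ for all $f\in F$ and $g\in\Gamma_r$. With $E$ and $N_\eps$ from Lemma \ref{net},
$$
P(X^\eps\in F)\leq P(N_\eps)+P\Big(\inf_{g\in\Gamma_r}\|X^\eps-g\|_E>\delta\Big).
$$
Lemmas \ref{upper} and \ref{net} give $\limsup_{\eps\to0}\eps\log P(X^\eps\in F)\leq-r$. Letting $r\uparrow\inf_FI$ proves the upper bound.

Let $G$ be open, and let $u\in\mH$ satisfy $Y^u\in G$. Choose a nonempty compact $B\subset D$ and $\delta>0$ such that $G$ contains every $f\in\mS$ with $\|f-Y^u\|_B\leq2\delta$. Lemma \ref{net} with $r=\frac12\|u\|_\mH^2+1$ gives
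$$
P(X^\eps\in G)\geq P\big(\|X^\eps-Y^u\|_E\leq\delta\big)-P(N_\eps).
$$
By Lemma \ref{lower} and the choice of $r$, the last term is exponentially smaller than the one before it. Thus $\liminf_{\eps\to0}\eps\log P(X^\eps\in G)\geq-\frac12\|u\|_\mH^2$. Taking the supremum over such $u$ proves the lower bound.
\end{proof}

\end{document}
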